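\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[total={17cm,22cm},top=2.5cm,left=2.3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Contact sets and $C^1$ convex extensions of jets and functions}
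\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an arbitrary subset of a Hilbert space, or of a Banach space whose dual norm is locally uniformly rotund. We show that a convex $1$-jet on $E$ has a $C^1$ convex extension if and only if its minimal convex extension is finite, and is Fr\'echet differentiable wherever it meets the maximal one. The Lipschitz constant can be preserved. Among separable spaces, the criterion is valid precisely in those with separable dual. In $\R^n$ we also solve the problem in which no gradients are given: whether a function on an arbitrary set has a $C^1$ convex extension is decided after $3n+3$ refinements of its supporting hyperplanes, and at least $n$ refinements may be needed. As an application we characterize the fields of normals that can be interpolated by a $C^1$ convex body in a Hilbert space.
\end{abstract}

\maketitle

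\section{Introduction and main results}

We study the two forms of the following extension problem.

\begin{problem}\label{problem}
Let $E$ be a nonempty subset of a real Banach space $X$, and let $f:E\to\R$.
\begin{enumerate}
\item[(a)] Given $G:E\to X^*$, when is there a convex $F\in C^1(X)$ with $F=f$ and $\nabla F=G$ on $E$?
\item[(b)] When is there a convex $F\in C^1(X)$ with $F=f$ on $E$?
\end{enumerate}
\end{problem}

Here $\nabla F$ is the Fr\'echet derivative. Azagra and Mudarra solved (a) for compact subsets of $\R^n$ in \cite{AM17}, and for arbitrary subsets of $\R^n$ in \cite[Theorems 1.8 and 1.13]{AM19}. In the latter case the data may have \emph{corners at infinity}, and their criterion asks for the existence of a subspace and of finitely many auxiliary jets which are compatible with the given ones. For bounded $G$ they obtained $\Lip(F)\le C(n)\sup_E|G|$, and Mudarra \cite{Mu} has recently shown that one can take $C(n)=1$.

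In infinite dimensions, (a) was solved for compact subsets of Hilbert spaces in \cite{AM20}, and for compact subsets of superreflexive spaces, with the sharp Lipschitz constant, by Deck and Mudarra \cite{DM}. The paper \cite{AM20} also treats bounded sets for a class of uniformly differentiable functions. It leaves open the $C^1$ problem for noncompact sets, where much more complicated conditions were expected. As for (b), its analogue without convexity was solved in $\R^n$ by Glaeser \cite{Gl}, and for $C^m$ by Fefferman \cite{Fe}. Drake \cite{Dr} has proved finiteness principles for $C^{1,1}$ extensions under a strong convexity hypothesis. We know of no previous solution of (b) in $\R^n$.

We will solve (a) for arbitrary sets in a class of spaces which includes all reflexive ones, and (b) for arbitrary subsets of $\R^n$.

All affine functions are assumed to be continuous. Let $\cA$ be the set of affine functions $a:X\to\R$ with $a\le f$ on $E$, and put
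$$
a_z(x)=f(z)+\langle G(z),x-z\rangle,\qquad m(x)=\sup_{z\in E}a_z(x),\qquad M(x)=\sup_{a\in\cA}a(x).
$$
If $\cA\neq\emptyset$, then $M$ is the closed convex envelope of $f$: its epigraph is the closed convex hull of the epigraph of $f$. Every solution of (a) satisfies $m\le F\le M$. Hence $m$ must be differentiable on the \emph{contact set} $\{m=M\}$, which can be much larger than $\overline E$.

\begin{example}\label{ex:corner}
Consider the jet $f(s,t)=|s|$, $G(s,t)=(\sign s,0)$ of \cite[Example 1.2]{AM19}, for which $m(s,t)=|s|$. On the set $E_1=\{|s|\ge e^t\}$ we have $f\ge e^t$. Thus $M(0,t)\ge e^t$, and the contact set avoids the corner of $m$. On $E_2=E_1\cup\{|s|\ge1\}$, write the origin as a convex combination of $(\pm e^{-k},-k)$ and $(\pm1,k^2)$, where the last two points have total weight $1/(k+1)$. Letting $k\to\infty$ we get $M(0,0)=0=m(0,0)$. So there is no $C^1$ convex extension from $E_2$.
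\end{example}

Our first result says that, once $m$ is a finite extension of $f$, this is the only obstruction.

\begin{definition}
A Banach space has \emph{property $(A)$} if every Lipschitz convex function on it is a uniform limit of convex functions of class $C^1$.
\end{definition}

Recall that a norm is locally uniformly rotund (LUR) if $\|\xi_k\|\to\|\xi\|$ and $\|\xi_k+\xi\|\to2\|\xi\|$ imply $\xi_k\to\xi$. If $X$ has an equivalent norm whose dual norm is LUR, then $X$ has property $(A)$; see \cite[Theorem 1.1]{AM15}. This covers all reflexive spaces and all spaces with separable dual \cite{DGZ}.

\begin{theorem}\label{thm:jets}
Let $X$ have property $(A)$, let $E\subset X$ be an arbitrary nonempty set, and let $f:E\to\R$, $G:E\to X^*$. There is a convex $F\in C^1(X)$ with $(F,\nabla F)=(f,G)$ on $E$ if and only if the following conditions hold.
\begin{itemize}
\item[$(i)$] $f(y)\ge f(z)+\langle G(z),y-z\rangle$ for all $y,z\in E$.
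\item[$(ii)$] $m(x)<\infty$ for all $x\in X$.
\item[$(iii)$] Whenever $(z_k)_k\subset E$, and $x_k=\sum_i\lambda_{k,i}y_{k,i}$ are finite convex combinations of points $y_{k,i}\in E$ which converge to some $x\in X$ and satisfy
$$
\lim_{k\to\infty}\Big(\sum_i\lambda_{k,i}f(y_{k,i})-f(z_k)-\langle G(z_k),x-z_k\rangle\Big)=0,
$$
the sequence $(G(z_k))_k$ converges in norm.
\end{itemize}
Under $(i)$ and $(ii)$, condition $(iii)$ holds if and only if $m$ is Fr\'echet differentiable at every point of $\{m=M\}$.
\end{theorem}

Condition $(iii)$ is modeled on the sequential condition of \cite{AM19}, with points replaced by convex combinations. This change removes the auxiliary subspace and the auxiliary jets, so the statement is simpler than the known one even in $\R^n$. Some hypothesis on $X$ is unavoidable.

\begin{proposition}\label{prop:spaces}
If conditions $(i)$--$(iii)$ are sufficient for all jets in a Banach space $X$, then $X$ has an equivalent Fr\'echet differentiable norm. In particular, for separable $X$ they characterize the jets with a $C^1$ convex extension if and only if $X^*$ is separable.
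\end{proposition}

For nonseparable spaces we do not know whether such a norm is enough.

We can also prescribe the range of the derivative and the global behavior of $F$. For a function $u$, let $\Sigma(u)$ be the convex set of those $\xi\in X^*$ for which $u-\xi$ is bounded below on the domain of $u$. For $D\subset X^*$, put $M_D=\sup\{a\in\cA:\nabla a\in D\}$.

\begin{theorem}\label{thm:range}
Let $X,E,f,G$ be as in Theorem \ref{thm:jets}, and let $D\subset X^*$ be a weak$^*$ closed convex set containing $G(E)$.
\begin{enumerate}
\item The jet has a convex extension $F\in C^1(X)$ with $\nabla F(X)\subset D$ if and only if $(i)$ and $(ii)$ hold and $m$ is Fr\'echet differentiable on $\{m=M_D\}$. In this case $F$ can be chosen with $\Sigma(F)=\Sigma(f)\cap D$.
\item Suppose that these conditions hold and that $\ell:=\sup_E\|G\|<\infty$. Then they also hold for $D\cap\{\|\xi\|\le\ell'\}$, for every $\ell'>\ell$. If the norm of $X^*$ is LUR, the same is true for $\ell'=\ell$, so that we can take $\Lip(F)=\ell$.
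\end{enumerate}
\end{theorem}

In $\R^n$, the subspace $X_F$ of directions of coercivity from \cite[Theorem 1.11]{AM19} is the direction of the affine hull $\aff\Sigma(F)$. Fix $z_0\in E$ and a subspace $V$, and put $D=G(z_0)+V$. By (1), an extension with $X_F=V$ exists if and only if $D$ contains $G(E)$, satisfies the conditions of (1), and equals $\aff(\Sigma(f)\cap D)$. This is an intrinsic form of \cite[Theorem 1.13]{AM19}. If $G$ is bounded and nonconstant, then $\Sigma(f)\cap D$ meets the open ball of radius $\ell$, so intersecting it with the closed ball does not change its affine hull. Thus (2) contains the main theorem of \cite{Mu}.

\begin{example}
Rotundity cannot be dropped in (2). Give $\R^2$ the norm $|s|+|t|$, and let $E=\{(\pm e^t,t):t\le0\}$, $f=|s|+t$, $G=(\sign s,1)$. Then $\ell=1$, $m=|s|+t$ and $M(0,t)\ge e^t+t$, so $C^1$ convex extensions exist. A $1$-Lipschitz one would satisfy $F(0,0)\le 2e^t$ for all $t\le0$, and so it would touch $m$ at the origin, which is impossible.
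\end{example}

All these extensions come from an insertion theorem.

\begin{theorem}\label{thm:insertion}
Let $X$ have property $(A)$. Let $m:X\to\R$ be continuous and convex, and let $M:X\to(-\infty,\infty]$ be lower semicontinuous, convex and not identically $\infty$, with $m\le M$. There is a convex $F\in C^1(X)$ with $m\le F\le M$ if and only if $m$ is Fr\'echet differentiable at every point of $Z=\{m=M\}$. In this case $F$ can be chosen with $\Sigma(F)=\Sigma(M)$ and, if $X=\R^n$, of class $C^\infty$ outside $Z$.
\end{theorem}

Taking $M=m+\varepsilon$ shows that this theorem is valid only in spaces with property $(A)$. The case $M=m+\varepsilon$ is the approximation theorem of \cite{AM15}.

\medskip

We now turn to Problem \ref{problem}(b) in $\R^n$. At no extra cost we allow constraints $\nabla F(y)\in\Gamma(y)$ for $y\in E$, where each $\Gamma(y)\subset\R^n$ is closed and convex. The choice $\Gamma(y)=\R^n$ gives (b), and $\Gamma(y)=\{G(y)\}$ gives (a).

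We identify an affine function $a$ with $(a(0),\nabla a)\in\R^{n+1}$. Limits of sets are taken in the sense of Kuratowski: $K_i\to L$ means that
$$
L=\{a:\lim_i\dist(a,K_i)=0\}=\{a:\liminf_i\dist(a,K_i)=0\}.
$$

\begin{definition}
A set $L\subset\cA$ \emph{touches at} $y\in\R^n$ if $L\ne\emptyset$ and $a(y)=M(y)$ for all $a\in L$. Put
$$
K_0(y)=\{a\in\cA:a(y)=f(y),\ \nabla a\in\Gamma(y)\}\quad(y\in E),\qquad K_0(y)=\cA\quad(y\notin E).
$$
Given the sets $K_j(y)$, let $\cL_j$ be the family of all nonempty limits of sequences $(K_j(z_i))_i$ with $z_i\in\R^n$, and define the \emph{refinement}
$$
K_{j+1}(y)=K_j(y)\cap\bigcap\{L\in\cL_j: L\text{ touches at }y\},\qquad y\in\R^n.
$$
Finally, with the convention $\inf\emptyset=+\infty$, let
$$
w_j(x)=\sup_{y\in\R^n}\ \inf_{a\in K_j(y)}a(x).
$$
\end{definition}

One should think of $K_j(y)$ as the set of candidates for the tangent plane at $y$ that survive $j$ tests. The points $z_i$ need not be close to $y$ and may go to infinity. In this way the refinement detects flat pieces of the graph and corners at infinity, as well as discontinuities of the gradient.

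\begin{theorem}\label{thm:values}
Let $E\subset\R^n$ be an arbitrary nonempty set, $f:E\to\R$, and $\Gamma$ as above. There is a convex $F\in C^1(\R^n)$ with $F(y)=f(y)$ and $\nabla F(y)\in\Gamma(y)$ for all $y\in E$ if and only if $w_{3n+3}$ is bounded above on bounded sets.
\end{theorem}

For instance, let every $\Gamma(y)$ be the closed ball of radius $\ell$ about $0$. Then each $K_j(y)$ either is $\cA$ or consists of $\ell$-Lipschitz members of $\cA$. Using Theorem \ref{thm:range}(2) we conclude that \emph{$f$ has an $\ell$-Lipschitz $C^1$ convex extension if and only if none of the sets $K_{3n+3}(y)$ is empty.}

Iterated refinements, and the use of dimension to show that they stabilize, come from \cite{Gl,BMP,Fe}; for convex-valued maps see Brown \cite{Br}. The refinements in those papers are local, whereas ours cannot be. We do not know the exact number of steps required, but its order is correct.

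\begin{proposition}\label{prop:lower}
For every $n\ge2$ there is a function on a finite subset of $\R^n$ which has no $C^1$ convex extension, although (with $\Gamma\equiv\R^n$) $w_{n-1}$ is bounded above on bounded sets.
\end{proposition}

We finish with a Hilbert space counterpart of \cite[Theorem 1.16]{AM19}. A closed convex set $W$ with $0\in\inte W$ is a \emph{convex body of class $C^1$} if its Minkowski functional $\mu_W$ is $C^1$ on $\{\mu_W>0\}$. It may be unbounded.

\begin{theorem}\label{thm:bodies}
Let $E$ be a nonempty subset of a Hilbert space and let $N$ be a unit vector field on $E$. There is a convex body $W$ of class $C^1$, with $0\in\inte W$, $E\subset\partial W$ and outer normal $N$ on $E$, if and only if:
\begin{enumerate}
\item $\langle N(z),y-z\rangle\le0$ for all $y,z\in E$;
\item $\inf_{z\in E}\langle N(z),z\rangle>0$;
\item $(N(z_k))_k$ converges whenever $z_k\in E$ and $\langle N(z_k),x-z_k\rangle\to0$ for some $x\in\overline{\conv}\,E$.
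\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{thm:insertion}}

If $F$ exists and $z\in Z$, then $m$ lies between a supporting affine function at $z$ and $F$, and all three agree at $z$. Hence $m$ is Fr\'echet differentiable at $z$.

For the converse we glue smooth approximations of Lipschitz envelopes, as in \cite{Az,AM15}. The gluing is done by an implicit equation, a common device in smooth renorming \cite{HJ}. The new point is to approximate functions that lie slightly \emph{above} $m$ outside $Z$, so that only finitely many of them matter near each such point.

\subsection{Lipschitz envelopes}
Choose an integer $k_0\ge1$ such that $m$ has a $k_0$-Lipschitz affine minorant. From now on $k\ge k_0$. Let $M_k$ be the supremum of the $k$-Lipschitz affine minorants of $M$. Then $M_k$ is convex and $k$-Lipschitz, and $M_k\uparrow M$ pointwise. Fixing $x_0$ with $M(x_0)<\infty$, we have
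\begin{equation}\label{eq:Mk}
M_k(x)\le M(x_0)+k\|x-x_0\|.
\end{equation}
By \eqref{eq:Mk}, $\sup_k(M_k-k^2)$ is locally a finite maximum. It is therefore continuous and convex, and it is at most $M-1$. Replacing $m$ with $\max\{m,\sup_k(M_k-k^2)\}$ changes neither $Z$ nor the values of $m$ near $Z$. So we may assume that $m\ge M_k-k^2$ for all $k$.

If $\xi\in\Sigma(M)$ and $k\ge\|\xi\|$, then $\xi\in\Sigma(M_k)\subset\Sigma(m)$. Hence every $F$ between $m$ and $M$ now satisfies $\Sigma(F)=\Sigma(M)$.

Let $m_k$ be the supremum of the $k$-Lipschitz affine minorants of $m$. Since $m$ has a subgradient at every $x$, we have $m_k(x)=m(x)$ for all large $k$, depending on $x$.

\subsection{Construction of $F$}
Put $t_k=k^{-3}$ and $\varepsilon_k=k^{-4}$. By $(A)$ there are convex $g_k\in C^1(X)$ with
$$
\big|g_k-\big((1-t_k)m_k+t_kM_k-3\varepsilon_k\big)\big|\le\varepsilon_k\quad\text{on }X.
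$$
It follows that
\begin{align}
g_k+\varepsilon_k&\le m+t_k\big(M_k-m-\tfrac1k\big)\le M&&\text{on }X,\label{eq:upper}\\
g_k(x)&\ge m(x)+t_k\big(M_k(x)-m(x)-\tfrac4k\big)&&\text{for $k$ large, depending on }x.\label{eq:lower}
\end{align}
By \eqref{eq:lower}, $\sup_kg_k\ge m$, with strict inequality outside $Z$. Since $m$ is bounded below on bounded sets, \eqref{eq:Mk} and \eqref{eq:upper} give
\begin{equation}\label{eq:tail}
\limsup_{k\to\infty}\ \sup_V\,(g_k+\varepsilon_k-m)\le0\qquad\text{for every bounded }V\subset X.
\end{equation}

Let $\theta\in C^\infty(\R)$ be convex, with $\theta=0$ on $(-\infty,-1]$, $\theta'>0$ on $(-1,\infty)$ and $\theta(0)=1$. Define
$$
\Theta(x,s)=\sum_k\theta\Big(\frac{g_k(x)-s}{\varepsilon_k}\Big),\qquad F(x)=\inf\{s\in\R:\Theta(x,s)\le1\}.
$$
The function $\Theta:X\times\R\to[0,\infty]$ is convex, and nonincreasing in $s$. We have $\Theta(x,s)>1$ if $s<g_k(x)$ for some $k$, and $\Theta(x,s)=0$ if $s\ge g_k(x)+\varepsilon_k$ for all $k$. Therefore $F$ is convex and
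\begin{equation}\label{eq:between}
m\le\sup_kg_k\le F\le\sup_k(g_k+\varepsilon_k)\le M.
\end{equation}
By \eqref{eq:tail}, $F$ is locally bounded above, hence continuous.

\subsection{Differentiability of $F$}
Let $x\notin Z$, so that $F(x)>m(x)$. By \eqref{eq:tail} and the continuity of $m$, all but finitely many terms of $\Theta$ vanish on a neighborhood of $(x,F(x))$. Thus $\Theta$ is $C^1$ there, and $\Theta(x,F(x))=1$. Some term is positive at this point, so $\partial_s\Theta(x,F(x))<0$. By the implicit function theorem, $F$ is $C^1$ near $x$. In $\R^n$ we can take $g_k\in C^\infty$ by mollification, and then $F$ is $C^\infty$ near $x$.

Now let $z\in Z$, put $\Lambda=\|\nabla m(z)\|$, and write $r=\|x-z\|$. Since $M_k(z)\le m(z)$, we have $M_k(x)-m(x)\le(k+\Lambda)r$. Using \eqref{eq:upper}, \eqref{eq:between} and the inequality $\alpha-1/k\le k\alpha^2/4$, we obtain
$$
0\le F(x)-m(x)\le\sup_k k^{-3}\Big((k+\Lambda)r-\frac1k\Big)\le\frac{(1+\Lambda)^2}{4}\,\|x-z\|^2.
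$$
Hence $F$ is Fr\'echet differentiable at $z$, because $m$ is. A convex function which is Fr\'echet differentiable everywhere is of class $C^1$, so the proof is complete.\qed

\section{Proofs of Theorems \ref{thm:jets} and \ref{thm:range} and of Proposition \ref{prop:spaces}}

We need a form of \v Smulian's criterion. Suppose that $v$, the supremum of a family of affine functions on $X$, is finite everywhere. Being convex and lower semicontinuous on a Banach space, $v$ is continuous. Call a sequence $(b_k)_k$ in the family \emph{maximizing at $x$} if $b_k(x)\to v(x)$.

\begin{lemma}\label{lem:smulian}
\begin{enumerate}
\item If $\limsup_k\|\nabla b_k-\xi\|\le r$ for every maximizing sequence at $x$, then $\partial v(x)$ lies in the closed ball of center $\xi$ and radius $r$.
\item The function $v$ is Fr\'echet differentiable at $x$ if and only if $(\nabla b_k)_k$ converges for every maximizing sequence at $x$. The limit is then $\nabla v(x)$.
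\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $0\ne h_k\to0$, and choose $b_k$ with $b_k(x+h_k)\ge v(x+h_k)-\|h_k\|/k$. As $b_k\le v$ and $v$ is bounded near $x$, the sequence $(\nabla b_k)_k$ is bounded. So $(b_k)_k$ is maximizing at $x$. Since $v(x+h_k)\le v(x)+\langle\nabla b_k,h_k\rangle+\|h_k\|/k$, we conclude that
\begin{equation}\label{eq:smul}
v(x+h)\le v(x)+\langle\xi,h\rangle+r\|h\|+o(\|h\|).
\end{equation}
This implies (1).

(2) If all these sequences converge, then interlacing shows that they have a common limit $\xi$. By (1), $\partial v(x)=\{\xi\}$, and \eqref{eq:smul} with $r=0$ gives differentiability. Conversely, suppose that $v$ is differentiable at $x$. In the inequality
$$
\langle\nabla b_k-\nabla v(x),h\rangle\le\big(v(x+h)-v(x)-\langle\nabla v(x),h\rangle\big)+\big(v(x)-b_k(x)\big),
$$
take the supremum over $\|h\|=\delta$ and divide by $\delta$. Then let $k\to\infty$, and finally $\delta\to0$.
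\end{proof}

\subsection{Proof of Theorem \ref{thm:range}(1)}
The tangent planes of an extension $F$ with $\nabla F(X)\subset D$ belong to $\cA$ and include the $a_z$. Hence $m\le F\le M_D$, and the conditions are necessary.

Conversely, by $(i)$ we have $a_z\in\cA$, so $m\le M_D$, and $m=M_D=f$ on $E$. We claim that
\begin{equation}\label{eq:slopes}
a\text{ affine},\quad a\le M_D\quad\Longrightarrow\quad a\in\cA\ \text{ and }\ \nabla a\in D.
\end{equation}
The first conclusion is clear. If $\nabla a\notin D$, there is $h\in X$ with $\langle\nabla a,h\rangle>c:=\sup_{\xi\in D}\langle\xi,h\rangle$. But $M_D(z+th)\le f(z)+tc$ for $z\in E$ and $t>0$, which contradicts $a\le M_D$ for large $t$. In particular, \eqref{eq:slopes} gives $\Sigma(M_D)=\Sigma(f)\cap D$.

Theorem \ref{thm:insertion} provides a convex $F\in C^1(X)$ with $m\le F\le M_D$ and $\Sigma(F)=\Sigma(M_D)$. For $z\in E$ we have $a_z\le F$, with equality at $z$, so $F(z)=f(z)$ and $\nabla F(z)=G(z)$. Applying \eqref{eq:slopes} to the tangent planes of $F$, we get $\nabla F(X)\subset D$.\qed

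\subsection{Proof of Theorem \ref{thm:jets}}
By the case $D=X^*$ of what we have just proved, only the last assertion of the theorem remains. Assume $(i)$ and $(ii)$. For sequences as in $(iii)$,
$$
\limsup_ka_{z_k}(x)\le m(x)\le M(x)\le\liminf_k\sum_i\lambda_{k,i}f(y_{k,i}).
$$
So the limit condition in $(iii)$ forces $m(x)=M(x)$ and $a_{z_k}(x)\to m(x)$. Conversely, if $m(x)=M(x)$, there are convex combinations $x_k\to x$ with $\sum_i\lambda_{k,i}f(y_{k,i})\to M(x)$. With these, every maximizing sequence $(a_{z_k})_k$ at $x$ satisfies the limit condition. Now apply Lemma \ref{lem:smulian}(2).\qed

\subsection{Proof of Theorem \ref{thm:range}(2)}
As in \cite{Mu}, we use a Lipschitz envelope. Let $\ell'\ge\ell$, $D'=D\cap\{\|\xi\|\le\ell'\}$, and
$$
\psi(x)=\inf_{y\in X}\{M_D(y)+\ell'\|x-y\|\}.
$$
Since $m$ is $\ell$-Lipschitz, $m\le\psi\le M_D$. The function $\psi$ is convex and $\ell'$-Lipschitz, so \eqref{eq:slopes} gives $\psi\le M_{D'}$.

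Suppose that $m(x)=M_{D'}(x)$. Then $\psi(x)=m(x)$, so there are $y_k$ with $M_D(y_k)+\ell'\|x-y_k\|\to m(x)$. If a subsequence of $(y_k)_k$ converges to $x$, then $M_D(x)=m(x)$ by lower semicontinuity, and $m$ is differentiable at $x$ by hypothesis.

Otherwise we may assume that $\|x-y_k\|\ge\delta>0$. Put $h_k=(x-y_k)/\|x-y_k\|$. If $b_k\le m$ are affine and $b_k(x)\to m(x)$, then
$$
\langle\nabla b_k,x-y_k\rangle\ge b_k(x)-M_D(y_k)=\ell'\|x-y_k\|-o(1),
$$
so $\liminf_k\langle\nabla b_k,h_k\rangle\ge\ell'$. As $\|\nabla b_k\|\le\ell$, this is impossible when $\ell'>\ell$. When $\ell'=\ell$, apply it to a maximizing sequence $(a_{z_k})_k$ and to a fixed supporting function at $x$, with derivative $\xi$. We get $\|\xi\|=\ell$, $\|G(z_k)\|\to\ell$ and $\|G(z_k)+\xi\|\to2\ell$. If the dual norm is LUR, then $G(z_k)\to\xi$, and $m$ is differentiable at $x$ by Lemma \ref{lem:smulian}.\qed

\subsection{Proof of Proposition \ref{prop:spaces}}
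By a theorem of Partington \cite{Pa}, every Banach space has an equivalent norm with Lindenstrauss's property $\beta$. This means that there are unit vectors $e_\alpha\in X$, $\xi_\alpha\in X^*$ and a number $\gamma<1$ such that
$$
\langle\xi_\alpha,e_\alpha\rangle=1,\qquad|\langle\xi_\alpha,e_{\alpha'}\rangle|\le\gamma\quad(\alpha\ne\alpha'),\qquad\|x\|=\sup_\alpha|\langle\xi_\alpha,x\rangle|\quad(x\in X).
$$
Let $E=\{\pm e_\alpha\}$, $f=1$ and $G(\pm e_\alpha)=\pm\xi_\alpha$. Then $a_z=G(z)$ and $m=\|\cdot\|$, so $(i)$ and $(ii)$ hold. In the situation of $(iii)$ we have $\langle G(z_k),x_k\rangle\to1$. Since $\langle G(z_k),y\rangle\le\gamma$ for $y\in E\setminus\{z_k\}$, the weight of $z_k$ in $x_k$ tends to $1$, and so $z_k\to x$. Distinct points of $E$ are at distance at least $1-\gamma$. Hence $(z_k)_k$ is eventually constant, and $(iii)$ holds.

A $C^1$ convex extension $F$ of this jet satisfies $F\ge\|\cdot\|$ and $F(0)\le1$. Thus $\{x:F(x)+F(-x)\le3\}$ is the unit ball of an equivalent norm, which is $C^1$ away from $0$ by the implicit function theorem. A separable space with such a norm has separable dual \cite[Chapter II]{DGZ}. The converse follows from Theorem \ref{thm:jets}.\qed

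\section{Necessity of Theorem \ref{thm:values}}

Let $F$ be a solution, and let $T_y$ be its tangent affine function at $y$. Then $T_y\in K_0(y)$ for all $y\in\R^n$, and $F\le M$. We show by induction that $T_y\in K_j(y)$ for all $y$ and $j$. This gives $w_j\le F$, as required.

Suppose that $L=\lim_iK_j(z_i)$ touches at $y$. Put $a_i=T_{z_i}\in K_j(z_i)$, and choose $b_i\in K_j(z_i)$ with $b_i\to b\in L$. We claim that $(a_i)_i$ is bounded. Otherwise, along a subsequence, $|a_i-b_i|\to\infty$ and $(a_i-b_i)/|a_i-b_i|\to c$, with $|c|=1$. The sets $K_j(z_i)$ are convex, so $b+c\in L$, and therefore $c(y)=0$. On the other hand, $a_i\le F$ implies $c\le0$ on $\R^n$. An affine function with these two properties is zero, a contradiction.

Hence $(a_i)_i$ has a cluster point $a\in L$. We have $a\le F$ and $a(y)=M(y)\ge F(y)$, so $a=T_y$. Thus $T_y\in L$ for every $L\in\cL_j$ touching at $y$, and $T_y\in K_{j+1}(y)$.\qed

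\section{Sufficiency of Theorem \ref{thm:values}}

Assume that $w:=w_{3n+3}$ is bounded above on bounded sets. Throughout this section all indices of refinement are at most $3n+3$. Every $K_j(y)$ is then nonempty, closed and convex, and it either touches at $y$ or equals $\cA$. The set $\cA$ touches nowhere, since it is stable under subtraction of positive constants.

We first show that the refinements have stabilized. Baire's theorem will then give a convex extension which is differentiable where it meets $M$, and Theorem \ref{thm:insertion} will finish the proof.

\subsection{Stabilization}
We use two standard facts about limits of closed sets in $\R^{n+1}$; see \cite[Chapter 4]{RW} for the first.
\begin{itemize}
\item[(K1)] The convergence is metrizable, and every sequence has a convergent subsequence, possibly with empty limit. In particular, a nonempty limit of members of $\cL_j$ belongs to $\cL_j$.
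\item[(K2)] If the $K_i$ are convex and $K_i\to L\neq\emptyset$, then $L$ is convex and $\dim L\le\liminf_i\dim K_i$. If moreover $\dim K_i=\dim L$ for all $i$, then $\aff K_i\to\aff L$; and whenever $a_i\in\aff K_i$ converge to a relative interior point of $L$, we have $a_i\in K_i$ for large $i$.
\end{itemize}
To see (K2), take a simplex of dimension $\dim L$ in $L$, with the given point in its relative interior, and approximate its vertices by points of $K_i$.

For $j\ge1$, say that $y$ \emph{changes at stage $j$} if $K_j(y)\ne K_{j-1}(y)$. Let $\delta_j$ be the largest value of $\dim K_j(y)$ among such $y$, with $\delta_j=-1$ if there are none.

\begin{lemma}\label{lem:stab}
Let $j\ge1$.
\begin{enumerate}
\item[(a)] If $a\in K_j(y)\setminus K_{j+1}(y)$, there is $L=\lim_iK_j(z_i)$ which touches at $y$, with $a\notin L$ and with every $z_i$ changing at stage $j$. Consequently $\delta_{j+1}\le\delta_j$. If $\dim K_{j+1}(y)=\delta_j$, then $\aff L=\aff K_{j+1}(y)$, and we may assume that $\dim K_j(z_i)=\delta_j$ for all $i$.
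\item[(b)] If $y$ changes at stage $j+2$ and $\dim K_{j+2}(y)=\delta_j$, then $\dim K_{j+1}(y)=\delta_j$.
\item[(c)] If $\delta_j\ge0$, then $\delta_{j+3}<\delta_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By definition, some $L=\lim_iK_j(z_i)$ touches at $y$ and omits $a$. If $K_j(z_i)=K_{j-1}(z_i)$ for infinitely many $i$, then $L\in\cL_{j-1}$ and $K_j(y)\subset L$, which is false. So we may assume that every $z_i$ changes at stage $j$. The remaining assertions follow from $K_{j+1}(y)\subset L$ and
$$
\dim K_{j+1}(y)\le\dim L\le\liminf_i\dim K_j(z_i)\le\delta_j.
$$

(b) We have $\delta_j=\delta_{j+1}=\delta_{j+2}=:d$. By (a) there is a $d$-dimensional $L=\lim_iK_{j+1}(z_i)$ touching at $y$, where each $z_i$ changes at stage $j+1$ and $\dim K_{j+1}(z_i)=d$. By (a) again, there are $d$-dimensional $L_i\in\cL_j$ containing $K_{j+1}(z_i)$. A subsequence of $(L_i)_i$ converges to some $L'\in\cL_j$, with $L'\supset L$ and $\dim L'\le d$. Thus $\aff L'=\aff L$, so $L'$ touches at $y$. It follows that $K_{j+2}(y)\subset K_{j+1}(y)\subset L'$, which proves (b).

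(c) Suppose that $\delta_j=\dots=\delta_{j+3}=d\ge0$. Take $y$ changing at stage $j+3$ with $\dim K_{j+3}(y)=d$. By (b), $P:=\aff K_{j+2}(y)$ has dimension $d$. Since $K_{j+3}(y)$ is a proper closed subset of $K_{j+2}(y)$, it omits some relative interior point $a$ of $K_{j+2}(y)$.

By (a) there is $L=\lim_iK_{j+2}(z_i)$ touching at $y$, with $a\notin L$ and $\aff L=P$, where each $z_i$ changes at stage $j+2$ and $P_i:=\aff K_{j+2}(z_i)$ has dimension $d$. By (K2), $P_i\to P$. Choose $a_i\in P_i$ with $a_i\to a$. As $a\notin L$, we may assume that $a_i\notin K_{j+2}(z_i)$ for all $i$.

We claim that there are $L_i\in\cL_{j+1}$ with
$$
K_{j+2}(z_i)\subset L_i\subset P_i,\qquad a_i\notin L_i.
$$
If $a_i\in K_{j+1}(z_i)$, this is (a). Otherwise take $L_i=K_{j+1}(z_i)$, which has dimension $d$ by (b).

Passing to a subsequence, $L_i\to L'\in\cL_{j+1}$ with $L\subset L'\subset P$. Hence $L'$ touches at $y$, and so $K_{j+2}(y)\subset L'$. Therefore $a$ is a relative interior point of $L'$. By (K2), $a_i\in L_i$ for large $i$, a contradiction.
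\end{proof}

A set that touches at a point lies in a hyperplane of $\R^{n+1}$, so $\delta_1\le n$. By (a) and (c), $\delta_{3n+1}\le0$. If $\delta_{3n+3}$ were $0$, then (b) would give a point $y$ for which $K_{3n+3}(y)\subsetneq K_{3n+2}(y)$ are both singletons. Hence $\delta_{3n+3}=-1$, that is, $K_{3n+3}=K_{3n+2}$.

Write $K=K_{3n+3}$ and $C=\{y:K(y)\text{ touches at }y\}$, so that $E\subset C$. We have proved that
\begin{equation}\label{eq:stable}
L=\lim_iK(z_i)\text{ touches at }y\quad\Longrightarrow\quad K(y)\subset L\ \text{ and }\ y\in C.
\end{equation}

\subsection{A complete space of convex extensions}
Let $\cF$ be the set of convex functions $u:\R^n\to\R$ such that $u\le M$ and, for every $z\in C$, some $a\in K(z)$ satisfies $a\le u$. We give $\cF$ the topology of uniform convergence on compact sets. We will repeatedly use the following observation: a family of affine functions is bounded if its members lie below a locally bounded function and are uniformly bounded below at points chosen from a bounded set.

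\begin{lemma}
The set $\cF$ is nonempty and closed in $C(\R^n)$.
\end{lemma}

\begin{proof}
Suppose that $u_k\in\cF$ and $u_k\to u$. Given $z\in C$, take $a_k\in K(z)$ with $a_k\le u_k$. Since $a_k(z)=M(z)$, the sequence $(a_k)_k$ is bounded, and any cluster point lies in $K(z)$ and below $u$. So $\cF$ is closed.

Choose a convex $\varphi_0:\R^n\to\R$ with $\varphi_0>w$ and $\varphi_0(x)/|x|\to\infty$ as $|x|\to\infty$. Let $S_0$ be the set of its affine minorants. We claim that $S_0$ meets every $K(z)$. If not, there is a nonzero linear functional $\Phi(a)=\lambda a(0)+\langle\nabla a,h\rangle$ with $\sup_{S_0}\Phi\le\inf_{K(z)}\Phi<\infty$. As $S_0$ is stable under subtraction of positive constants, $\lambda\ge0$. As $S_0$ contains functions of every slope, $\lambda\neq0$. For $x=h/\lambda$ we get $\varphi_0(x)\le\inf_{a\in K(z)}a(x)\le w(x)$, a contradiction. Choosing one element of $K(z)\cap S_0$ for each $z\in C$ and taking their supremum, we obtain a member of $\cF$.
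\end{proof}

For integers $R\ge1$ so large that $C_R:=C\cap\{|y|\le R\}$ is nonempty, let
$$
U_R=\{u\in\cF:\ \diam\partial u(y)<1/R\ \text{ whenever }|y|\le R\text{ and }u(y)=M(y)\}.
$$
This set is open in $\cF$. Indeed, let $u_k\to u$ and $y_k\to y$, with $u_k(y_k)=M(y_k)$ and $\diam\partial u_k(y_k)\ge1/R$. Then $u(y)=M(y)$ by lower semicontinuity of $M$. Moreover $\diam\partial u(y)\ge1/R$, since the subgradients of $u_k$ at $y_k$ are bounded and their cluster points lie in $\partial u(y)$.

\subsection{Density of $U_R$}
Fix $u\in\cF$ and $\eta>0$. Put $\varphi(x)=u(x)+\eta(1+|x|^2)$, and let $S$ be the closed convex set of affine minorants of $\varphi$. Every affine minorant of $u$ is an interior point of $S$. For $z\in C$, the set $H(z)=K(z)\cap S$ is nonempty, compact and convex. Define
$$
g(z,y)=\max_{a\in H(z)}\big(M(y)-a(y)\big)\in[0,\infty],\qquad z\in C,\ y\in\R^n.
$$
This function is lower semicontinuous in $y$, and $g(z,z)=0$.

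\begin{lemma}\label{lem:gap}
Let $z_i\in C$, $y_i\to y$ and $g(z_i,y_i)\to0$. Then $y\in C$, and $\dist(a,H(z_i))\to0$ for every $a\in H(y)$. If in addition $y_i'\to y'$ and $g(z_i,y_i')\to0$, then $K(y)=K(y')$.
\end{lemma}

\begin{proof}
It is enough to prove the conclusions along a subsequence of any given subsequence. For large $i$ the sets $H(z_i)$ are uniformly bounded. Every cluster point $a$ of a sequence $a_i\in H(z_i)$ satisfies $a(y)\ge\liminf_iM(y_i)\ge M(y)$, and hence $a(y)=M(y)$.

Choose $b_i\in K(z_i)$ with $b_i\le u$. We may assume that $b_i\to b\le u$ and $K(z_i)\to L$. Then $b\in L\cap\inte S$. Every point of $L\cap\inte S$ is a limit of points of $H(z_i)$, so it takes the value $M(y)$ at $y$. For $a\in L$ and small $t>0$ we have $(1-t)b+ta\in L\cap\inte S$, and it follows that $a(y)=M(y)$. Thus $L$ touches at $y$.

By \eqref{eq:stable}, $y\in C$ and $K(y)\subset L$. Therefore $H(y)\subset L\cap S=\overline{L\cap\inte S}$, which gives the assertion about distances.

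Under the additional hypothesis, $L$ also touches at $y'$, and so does its subset $K(y)$. Applying \eqref{eq:stable} to a constant sequence, we get $K(y')\subset K(y)$. Equality follows by symmetry.
\end{proof}

Take $z_i=y_i$ in the lemma. We see that $C_R$ is compact, that $H$ is lower semicontinuous on $C_R$, and that the equivalence relation $K(y)=K(y')$ is closed in $C_R\times C_R$. The quotient of $C_R$ by this relation is therefore a compact Hausdorff space, on which $H$ induces a lower semicontinuous map.

Michael's theorem \cite{Mi} states that a lower semicontinuous map from a paracompact space to the nonempty closed convex subsets of a Banach space has a continuous selection. Hence there is a continuous $s:C_R\to\R^{n+1}$ such that
$$
s(y)\in H(y),\qquad s(y)=s(y')\ \text{ whenever }K(y)=K(y').
$$

For each $z\in C$, let $p(z)$ minimize $g(z,\cdot)$ on $C_R$. Let $\sigma_z$ be the point of $H(z)$ nearest to $s(p(z))$, and let $\rho_z$ be the centroid of $H(z)$ in its affine hull. Since $\dim H(z)\le n$, the classical centroid inequality says that $\rho_z+(\rho_z-a)/n\in H(z)$ for all $a\in H(z)$. Consequently
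\begin{equation}\label{eq:centroid}
g(z,y)\le(n+1)\big(M(y)-\rho_z(y)\big).
\end{equation}
The set $\Omega=\{a\in S:a(y)\ge M(y)-1\text{ for some }|y|\le R\}$ is bounded. Choose $t\in(0,1)$ with $2t\diam\Omega<1/R$, and define
$$
c_z=(1-t)\sigma_z+t\rho_z\in H(z),\qquad v=\sup_{z\in C}c_z,\qquad\widetilde u=\max\{v,u-\eta\}.
$$
Then $\widetilde u\in\cF$ and $u-\eta\le\widetilde u\le\varphi$. We claim that $\widetilde u\in U_R$.

Let $|y|\le R$ and $\widetilde u(y)=M(y)$. Then $v(y)=M(y)$, and $\widetilde u=v$ near $y$. Consider any sequence $(z_i)_i$ in $C$ with $c_{z_i}(y)\to v(y)$. Since $\sigma_{z_i}$ and $\rho_{z_i}$ lie below $M$, we have $\rho_{z_i}(y)\to M(y)$. By \eqref{eq:centroid}, $g(z_i,y)\to0$. Lemma \ref{lem:gap} gives $y\in C_R$ and $\dist(s(y),H(z_i))\to0$.

Next, $g(z_i,p(z_i))\le g(z_i,y)\to0$. By Lemma \ref{lem:gap}, every cluster point $y'$ of $(p(z_i))_i$ has $K(y')=K(y)$. Hence $s(p(z_i))\to s(y)$, and therefore $\sigma_{z_i}\to s(y)$. As $s(y)\in\Omega$, and $\rho_{z_i}\in\Omega$ for large $i$, we obtain
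$$
\limsup_i|c_{z_i}-s(y)|\le t\diam\Omega.
$$
By Lemma \ref{lem:smulian}(1), $\diam\partial\widetilde u(y)\le2t\diam\Omega<1/R$, which proves the claim. Letting $\eta\to0$, we see that $U_R$ is dense in $\cF$.

\subsection{Construction of the extension}
By Baire's theorem, some $u\in\cF$ belongs to all the sets $U_R$. This $u$ has a unique subgradient, and is therefore differentiable, at every point of $\{u=M\}$. Theorem \ref{thm:insertion} gives a convex $F\in C^1(\R^n)$ with $u\le F\le M$.

For $y\in E$ there is $a\in K(y)\subset K_0(y)$ with $a\le u\le F$, and $a(y)=f(y)=M(y)\ge F(y)$. Hence $F(y)=f(y)$ and $\nabla F(y)=\nabla a\in\Gamma(y)$.\qed

\section{Proof of Proposition \ref{prop:lower}}

Let $e_1,\dots,e_n$ be the standard basis and put $e_0=0$. For $1\le k\le n$ let
$$
Q_k=[0,1]^k\times\{0\}^{n-k},\qquad I_k=[e_{k-1},e_{k-1}+e_k],\qquad J=[e_n,3e_n].
$$
Let $E$ consist of the vertices of $Q_n$, the midpoints of the edges $I_k$, and the points $2e_n$ and $3e_n$. Put $f(x)=\max\{x_n-1,0\}$ on $E$.

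Suppose that $F$ is a $C^1$ convex extension. By convexity, $F=0$ on each $I_k$, $F\le0$ on $Q_n$, and $F=x_n-1$ on $J$. Assume that $F=0$ on $Q_k$ for some $k<n$, as is the case for $Q_1=I_1$. The tangent affine function at $e_k$ vanishes on $Q_k$ and on $I_{k+1}$, hence on $Q_{k+1}$. So $F=0$ on $Q_{k+1}$. By induction $F=0$ on $Q_n$, and then $F$ is not differentiable at $e_n$, a contradiction.

For $0\le j\le n-1$, let $\cP_j$ consist of the vertices of $Q_n$ (as singletons), the face $Q_{j+1}$, the edges $I_k$ with $j+2\le k\le n$, and $J$. Each $P\in\cP_j$ equals $\{a=M\}$ for some $a\in\cA$. For a face of $Q_n$, take a small positive multiple of an affine function which is nonpositive on $Q_n$ and vanishes there exactly on that face. For $J$, take $x_n-1-\sum_{i<n}x_i$. In both cases we use that $\{a=M\}=\conv\{y\in E:a(y)=f(y)\}$, because $E$ is finite. Thus the set
$$
A(P)=\{a\in\cA:a=M\text{ on }P\}
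$$
is nonempty and touches only at points of $P$.

We claim that for $j\le n-1$ each $K_j(y)$ either is $\cA$ or contains $A(P)$ for some $P\in\cP_j$ with $y\in P$. This is clear for $j=0$. Assume it for some $j\le n-2$. Every $K_j(z)$ is an intersection of some of the finitely many sets $K_0(\cdot)$, so $\cL_j$ consists of the sets $K_j(z)$ themselves. If $K_j(z)\supset A(P)$ touches at $y$, then $y\in P$. Hence $K_{j+1}(y)$ either is $\cA$ or contains $\bigcap\{A(P):y\in P\in\cP_j\}$.

Apart from singletons, the only two members of $\cP_j$ that meet are $Q_{j+1}$ and $I_{j+2}$, and both lie in $Q_{j+2}$. So all the members of $\cP_j$ through $y$ lie in a single member of $\cP_{j+1}$, and the claim follows.

In particular, the finitely many sets $K_{n-1}(y)$ are nonempty. Thus $w_{n-1}$ lies below a maximum of finitely many affine functions.\qed

\section{Proof of Theorem \ref{thm:bodies}}

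Whenever (2) holds, put $G(z)=N(z)/\langle N(z),z\rangle$.

Suppose that $W$ exists. Then (1) is clear, and (2) holds because $W$ contains a ball about $0$. Each $\langle G(z),\cdot\rangle$ is a minorant of $\mu_W$. In the situation of (3) we have $x\in W$ and $\langle G(z_k),x\rangle\to1$, so $\mu_W(x)=1$. By Lemma \ref{lem:smulian}(2), applied to the family of all affine minorants of $\mu_W$, we get $G(z_k)\to\nabla\mu_W(x)\ne0$. Hence $(N(z_k))_k$ converges.

Conversely, assume (1)--(3). The function $m(x)=\sup_{z\in E}\langle G(z),x\rangle$ is Lipschitz and sublinear, and $m=1$ on $E$. Let $M$ be the closed convex envelope of the function equal to $1$ on $E$ and to $1/2$ at $0$. Then $m\le M$.

Suppose that $m(x)=M(x)$. There are $x_k\in\conv E$ and $\lambda_k\in[0,1]$ with $(1-\lambda_k)x_k\to x$ and $1-\lambda_k/2\to M(x)$. Since $m(x)\le\liminf_k(1-\lambda_k)$, we must have $\lambda_k\to0$. Thus $x\in\overline{\conv}\,E$ and $m(x)=1$.

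If $\langle G(z_k),x\rangle\to1$, then $(\langle N(z_k),z_k\rangle)_k$ is bounded and $\langle N(z_k),x-z_k\rangle\to0$. By (3), $N(z_k)$ converges to some $\nu$. Then $\langle N(z_k),z_k\rangle\to\langle\nu,x\rangle$, which is positive by (2), and so $(G(z_k))_k$ converges. By Lemma \ref{lem:smulian}, $m$ is Fr\'echet differentiable at $x$.

Theorem \ref{thm:insertion} now gives a $C^1$ convex $F$ with $m\le F\le M$. In particular $F(0)\le1/2$ and $(F,\nabla F)=(1,G)$ on $E$. Put $W=\{F\le1\}$. On $\{F=1\}$ we have $\langle\nabla F(x),x\rangle\ge F(x)-F(0)\ge1/2$. By the implicit function theorem, $W$ is a convex body of class $C^1$, and it has the required properties.\qed

\end{document}
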